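\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\Pe}{{\rm Pe}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On the least dissipation of an autonomous Szilard engine\\ that observes the trajectory of an active particle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An information engine can draw work from an active particle by inferring the direction of self-propulsion from the particle's trajectory. The cost of this inference has been computed for particular measurement devices. Here we minimise it over autonomous Markovian devices with any number of diffusive and discrete degrees of freedom, for a run-and-tumble particle in one dimension. We show that a single diffusing coordinate is an optimal memory and that the exact trade-off between power and excess entropy production is a one-dimensional convex programme. The supremum of the efficiency is $\Pe^2/[8(\Pe+2)]$ at every P\'eclet number $\Pe$. As $\Pe\to\infty$, the least entropy production rate needed to extract a fraction $p$ of the ideal power tends to $2\alpha p/(1-\sqrt p)$, with $\alpha$ the tumbling rate, which exceeds the cost of reading the propulsion state directly. At finite $\Pe$, the least cost diverges as the inverse distance to maximum power, with a prefactor that we determine exactly.
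\end{abstract}

\maketitle

\section{Introduction}

Szilard's engine turns knowledge of a single molecule into work \cite{szilard}. It respects the second law because the memory holding that knowledge must be reset, and the work gained from an equilibrium bath never exceeds the price of doing so \cite{landauer,parrondo}. When the memory runs autonomously, this price is part of the steady entropy production of the joint system \cite{horowitz,barato}.

Active particles change the balance. Their persistent motion can be opposed by a well-timed force, and the resulting work can exceed the cost of measurement \cite{malgaretti,saha}. The direction of propulsion is usually hidden, however, and has to be inferred from the trajectory. Cocconi, Knight and Roberts \cite{ckr} found the protocol of maximum power under this restriction. It requires an optimal Bayesian filter, whose cost they did not include.

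Cocconi and Chen \cite{cc} included it by coupling a run-and-tumble (RnT) particle to an explicit device and charging the engine for the excess entropy production. They analysed a two-state device that reads the propulsion state and a noisy linear filter that reads the velocity. For the latter they argued, partly from numerical evidence, that the efficiency is unbounded as the P\'eclet number grows. Later studies treated engines based on moving traps \cite{garcia,schuettler} and on pistons \cite{cms}, again with a prescribed measurement scheme. In the related literature on sensing, dissipation is bounded below by the learning rate \cite{horowitz,barato}, optimal filtering is known to be costly \cite{sandberg,hartich,matsumoto}, and trade-offs for hidden signals have been optimised within parametrised families of readouts \cite{nicoletti}. Leighton \emph{et al.}~\cite{leighton} recently bounded the information rate of general feedback controllers. To our knowledge, the least dissipation at which a device that sees only the trajectory can deliver a given power has not been determined.

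Here we determine it, keeping the model and the definitions of Ref.~\cite{cc} but leaving the device free. Section~\ref{s:direct} introduces the model and treats direct measurement, an elementary case that serves as a benchmark. Section~\ref{s:indirect} contains our results. We reduce the optimisation over devices to a convex problem on an interval, Eq.~\eqref{eq:main}. From it we obtain a closed-form bound on the efficiency at any power, Eq.~\eqref{eq:etabound}, the exact supremum of the efficiency, Eq.~\eqref{eq:etamax}, the whole trade-off at large P\'eclet number, Eq.~\eqref{eq:largePe}, and the exact divergence of the cost at maximum power, Eq.~\eqref{eq:diverge}.

\section{Direct measurement}\label{s:direct}

The particle has unit mobility and obeys
\begin{equation}
\dot x=\nu w+F+\xi ,
\end{equation}
where $w=\pm1$ flips at rate $\alpha$ and $\av{\xi(t)\xi(t')}=2D_x\delta(t-t')$, with $D_x=k_BT$. The external force $F$ is a function of the state $q$ of a measurement device. The co-transported position $y$, defined on a ring by $\dot y=\dot x-F$, performs free RnT motion. Following Ref.~\cite{cc}, the cost of measurement $\dot S_{\rm exc}$ is the steady entropy production rate of $(y,w,q)$ minus the rate $\nu^2/D_x$ of the free particle. All variables are even under time reversal.

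Let $m(q)=\av{w|q}$ be the posterior mean of the propulsion state. As in Refs.~\cite{ckr,cc}, the power is evaluated in the It\^o sense,
\begin{equation}\label{eq:power}
\dot W=-\av{F(\nu w+F)}=\frac{\nu^2}{4}\av{m^2}-\av{(F+\nu m/2)^2}.
\end{equation}
The Bayesian protocol $F=-\nu m/2$ is therefore the best one for any device \cite{ckr}. It extracts the fraction
\begin{equation}
p=\av{m^2}
\end{equation}
of the ideal power $\dot W_{\max}=\nu^2/4$. Equivalently, $1-p$ is the mean square error with which the device tracks $w$.

From now on we measure time in units of $1/(2\alpha)$ and length in units of $\nu/(2\alpha)$. The speed is then $1$, the flip rate is $1/2$, and the diffusivity is
\begin{equation}
D=2/\Pe,\qquad \Pe=\nu^2/(\alpha D_x).
\end{equation}
Writing $\Sigma=\dot S_{\rm exc}/(2\alpha)$, the efficiency of Ref.~\cite{cc} satisfies
\begin{equation}\label{eq:eta}
\eta\equiv\frac{\dot W}{k_BT\,\dot S_{\rm exc}}\le\frac{\Pe}{8}\,\frac{p}{\Sigma},
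\end{equation}
with equality for the Bayesian protocol.

Suppose first that the transition rates of the device depend on $w$. The stationary distribution is $P_w(q)=P(q)(1+wm)/2$, so tumbles contribute $\av{m\artanh m}$ to the entropy production \cite{schnakenberg}. This is the learning rate of Refs.~\cite{horowitz,barato}. The transitions of the device contribute a non-negative amount, and Jensen's inequality in the variable $m^2$ gives
\begin{equation}\label{eq:direct}
\Sigma\ge\sqrt p\,\artanh\sqrt p .
\end{equation}
The two-state device of Ref.~\cite{cc} with error probability $\epsilon$ saturates this bound, with $\sqrt p=1-2\epsilon$, as its rates tend to infinity. The supremum of the efficiency under direct measurement is thus $\Pe/8$.

\section{Indirect measurement}\label{s:indirect}

We now forbid any coupling to $w$ except through $y$. The device state $q=(z,s)$ consists of any finite number of continuous coordinates $z$ and a label $s$ from a finite set. The coordinates are dragged by the particle, ${\rm d}z=b\circ{\rm d}y+\dots$, and also have their own drift and noise, while $s$ jumps. The generator of $(w,q)$ is
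\begin{align}
\mathcal Lf={}&D(b\cdot\nabla)^2f+w\,b\cdot\nabla f+a\cdot\nabla f+\nabla\cdot(E\nabla f)\nonumber\\
&+\sum_{s'}k_{ss'}[f(s')-f(s)]+\tfrac12[f(-w)-f(w)].\label{eq:gen}
\end{align}
The vector fields $a,b$, the positive semidefinite matrix $E$ and the rates $k_{ss'}$ are arbitrary smooth functions of $q$, independent of $w$. One coordinate may be $y$ itself, so potentials and chemical networks modulated by the position are included. So is the filter of Ref.~\cite{cc}.

We assume that the stationary densities $P_w(q)=P(q)(1+wm)/2$ are smooth and positive, and that no boundary terms arise in the integrations by parts below. The latter is automatic when $z$ lives on a torus. Our object of study is
\begin{equation}
\Sigma_{\min}(p)=\inf\{\Sigma:\ \text{devices with }\av{m^2}\ge p\},
\end{equation}
the least cost of delivering the power $p\dot W_{\max}$.

\subsection{Excess entropy production}

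The probability current in the $(y,z)$ plane is $j_w(1,b)+(0,i_w)$, where
\begin{equation}
j_w=wP_w-D\nabla\cdot(bP_w),\qquad i_w=aP_w-E\nabla P_w .
\end{equation}
The diffusion matrix splits in the same way into $D(1,b)(1,b)^{\sf T}$ and $E$. The standard expression for the entropy production \cite{schnakenberg,seifert} therefore reads
\begin{align}
\Sigma+\frac1D={}&\sum_w\int{\rm d}q\left(\frac{j_w^2}{DP_w}+\frac{i_w\cdot E^{-1}i_w}{P_w}\right)\nonumber\\
&+\Sigma_{\rm jump}+\av{m\artanh m},\label{eq:ep}
\end{align}
where $\Sigma_{\rm jump}$ is due to the transitions of $s$. For singular $E$, the cost is infinite unless $i_w$ lies in the range of $E$. We need only consider devices of finite cost.

Our strategy is to project everything onto the variable $m$. This is in the spirit of Gy\"ongy's Markovian projection \cite{gyongy}, but here we must also control the dissipation and keep the projected coefficients independent of $w$. Define
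\begin{equation}
u=b\cdot\nabla m,\quad \phi=\frac{\nabla\cdot(bP)}{P},\quad v=m-D\phi .
\end{equation}
Since $\nabla\cdot(bP_w)=P_w[\phi+wu/(1+wm)]$, we have
\begin{gather}
\sum_wj_w=Pv,\quad \sum_w(w-m)j_w=P(1-m^2-Du),\label{eq:jsums}\\
\sum_w\int{\rm d}q\,\frac{j_w^2}{DP_w}=\frac1D+D\Big\langle\phi^2+\frac{u^2}{1-m^2}\Big\rangle .\label{eq:jcost}
\end{gather}

For a function $X(q)$, let $[X]$ be the measure on $(-1,1)$ defined by $\int g\,[X]=\av{g(m)X}$. Set
\begin{equation}
\rho=[1],\qquad B=[u],\qquad Y=[v].
\end{equation}
Thus $\rho$ is the law of $m$, and it has zero mean. Integration by parts gives $\av{g(m)\phi}=-\av{g'(m)u}$, that is, $[\phi]=B'$ in the sense of distributions. Hence $B$ is a function of bounded variation and
\begin{equation}\label{eq:Y}
Y=m\rho-DB'.
\end{equation}
We also introduce
\begin{equation}\label{eq:HA}
H(m)=\int_{m'>m}m'\rho({\rm d}m'),\qquad A=(1-m^2)B-H .
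\end{equation}
Because $\rho$ has zero mean, $H\ge0$ and $\av{m\,h(m)}=\int h'H$.

The device's own dynamics is described by three further measures. Without jumps, and with $i=i_++i_-$, they are
\begin{equation*}
\mathcal J=\Big[\frac{i\cdot\nabla m}{P}\Big],\quad
\mathcal C=[\nabla m\cdot E\nabla m],\quad
\mathcal T=\Big[\frac{i\cdot E^{-1}i}{P^2}\Big].
\end{equation*}
The identity $2i_w=(1+wm)i-wPE\nabla m$ gives the following properties.

(i) The measure $t^2\mathcal T+2t\chi\mathcal J+\chi^2\mathcal C$ is non-negative for all real $t,\chi$.

(ii) The device's own dynamics produces entropy at the rate $\int\mathcal T+\int\mathcal C/(1-m^2)$.

(iii) It changes the average of $g(m)$ at the rate $\int g'\mathcal J$. It changes the average of $f=(w-m)h(m)+\int^mh$, for which $\partial_mf=(w-m)h'$, at the rate $-\int h'\mathcal C$.

Appendix~\ref{a:jumps} shows that jumps add terms to $\mathcal J,\mathcal C,\mathcal T$ in such a way that (i)--(iii) remain exactly true.

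Now impose stationarity on the two test functions in (iii), with $g'$ and $h'$ smooth and compactly supported in $(-1,1)$. Tumbles leave $g(m)$ unchanged and change $\av f$ at the rate $-\av{mh}=-\int h'H$. With Eq.~\eqref{eq:jsums} we find
\begin{equation}\label{eq:balance}
\mathcal J=-[uv],\qquad D[u^2]+\mathcal C=A .
\end{equation}
We insert these relations, property (ii) and Eq.~\eqref{eq:jcost} into Eq.~\eqref{eq:ep}. Using $\av{m\artanh m}=\int H/(1-m^2)$, we obtain
\begin{equation}
\Sigma=D\av{\phi^2}+\int\mathcal T+\int B .
\end{equation}
Finally, $\av{v^2}=p+2D\int B+D^2\av{\phi^2}$. In terms of $\Theta=[v^2]/D+\mathcal T$, the cost is therefore
\begin{equation}\label{eq:cost}
\Sigma=\int\Theta-\int B-\frac1D\int m^2\rho .
\end{equation}

\subsection{The optimal trade-off}

Add the non-negative measure $[(tv-\theta+D\chi u)^2]/D$ to the one in (i). By Eq.~\eqref{eq:balance}, the terms in $t\chi$ cancel and
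\begin{equation}\label{eq:psd}
t^2\Theta-\frac{2t\theta}{D}Y+\frac{\theta^2}{D}\rho-2\theta\chi B+\chi^2A\ge0
\end{equation}
for all real $t,\theta,\chi$. In other words, the matrix-valued measure
\begin{equation}
\mathsf M=\begin{pmatrix}\Theta&Y/D&0\\ Y/D&\rho/D&B\\ 0&B&A\end{pmatrix}
\end{equation}
is positive semidefinite. Equation~\eqref{eq:psd} then also holds for bounded measurable functions $t,\theta,\chi$ of $m$.

We call $(\rho,B,\Theta)$ a \emph{profile} if $\rho$ is a probability measure on $(-1,1)$ with zero mean, $B$ is an integrable function vanishing outside this interval, $\Theta$ is a finite measure, and $\mathsf M\succeq0$, with $Y$ and $A$ defined by Eqs.~\eqref{eq:Y} and \eqref{eq:HA}. Its cost is given by Eq.~\eqref{eq:cost}. Every profile has $B\ge0$, since $A,H\ge0$. Taking $t=0$ and $\theta=\chi=1$ and using $A\le B$ gives $B\le\rho/D$, so that $\int B\le1/D$.

Let $p_*$ be the maximum power fraction, given in Eq.~\eqref{eq:pstar} below. Our central result is that, for every $\Pe>0$ and $0\le p<p_*$,
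\begin{equation}\label{eq:main}
\Sigma_{\min}(p)=\inf_{\substack{\text{profiles}\\ \int m^2\rho\ge p}}\left\{\int\Theta-\int B-\frac1D\int m^2\rho\right\},
\end{equation}
and that the infimum is approached by devices with one continuous coordinate and no jumps. Both the cost and $\mathsf M$ are linear in the profile, so this is a convex (semidefinite) programme in one variable.

We have already shown that every device defines a profile with the same power and cost. For the converse, suppose that $\rho$ and $B$ are absolutely continuous functions on an interval $(-\ell,\ell)$, where they and
\begin{equation}
c=A-DB^2/\rho
\end{equation}
are positive, and that they vanish elsewhere. By the Schur complement formula, the smallest admissible $\Theta$ is $Y^2/(D\rho)+B^2Y^2/(\rho^2c)$. The corresponding cost is
\begin{equation}\label{eq:smooth}
\Sigma=\int{\rm d}m\left(\frac{DB'^2}{\rho}+\frac{B^2Y^2}{\rho^2c}+B\right).
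\end{equation}
If $\rho$ and $B$ are smooth, consider the device with coordinate $z\in(-\ell,\ell)$ and
\begin{equation}\label{eq:device}
b=\frac B\rho,\qquad E=\frac c\rho,\qquad a=\frac{E\rho'-bY}{\rho}.
\end{equation}
For $P_w=\rho(z)(1+wz)/2$, the total currents $bj_w+i_w$ sum to zero. Their sum with weights $w-z$ is $(1-z^2)B-DB^2/\rho-c=H$. They therefore equal $wH/2$. Since $H'=-z\rho$, their divergence balances the tumbles and $P_w$ is stationary. This device has $m=z$, so its coordinate is its own posterior mean, and its cost is Eq.~\eqref{eq:smooth}. Appendix~\ref{a:approx} shows that any profile can be approximated in power and cost by profiles of this kind whose endpoints are never reached. This completes the derivation of Eq.~\eqref{eq:main}.

\subsection{Maximum efficiency}

Any choice of test functions in Eq.~\eqref{eq:psd} bounds the cost of all devices at once. Take $t=1$ and $\theta=\kappa m$ with $\kappa\ge1$. Since $\int mY=p+D\int B$, we get
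\begin{align}
\Sigma\ge{}&-\frac{(\kappa-1)^2p}{D}+\int\chi^2H\nonumber\\
&+\int B\left[2\kappa-1+2\kappa m\chi-(1-m^2)\chi^2\right].
\end{align}
Choose $\chi=\sqrt{2\kappa-1}\,\sgn(m)/(1-|m|)$ for $|m|<r<1$, and $\chi=0$ otherwise. The square bracket is then non-negative, because $\kappa\ge\sqrt{2\kappa-1}$. As $r\to1$, the integral $\int\chi^2H$ increases to $2\kappa-1$ times
\begin{equation}\label{eq:jensen}
\int\frac{H}{(1-|m|)^2}=\Big\langle\frac{m^2}{1-|m|}\Big\rangle\ge\frac{p}{1-\sqrt p},
\end{equation}
where the last step is Jensen's inequality in $m^2$. The best choice of $\kappa$ is $1+D/(1-\sqrt p)$, which gives
\begin{equation}\label{eq:bound}
\Sigma_{\min}(p)\ge\frac{p}{1-\sqrt p}+\frac{2}{\Pe}\,\frac{p}{(1-\sqrt p)^2}.
\end{equation}
An engine delivering the power $p\dot W_{\max}$ therefore obeys
\begin{equation}\label{eq:etabound}
\eta\le\frac{\Pe^2(1-\sqrt p)^2}{8\,[\,2+\Pe\,(1-\sqrt p)\,]},
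\end{equation}
whatever its device and protocol.

At small power this bound is approached by the linear filter
\begin{equation}\label{eq:linear}
\dot z=\dot y-kz+\sqrt{2E}\,\zeta,
\end{equation}
with $\zeta$ an independent unit white noise. Writing $D_k=D+1/(1+k)$, its stationary moments are $\av{zw}=1/(1+k)$ and $\av{z^2}=(E+D_k)/k$. Its cost is the Stratonovich average
\begin{equation}\label{eq:lincost}
\Sigma=-\frac kE\av{z\circ(\dot z-\dot y)}=\frac kE\big(\av{zw}+D\big)=\frac{kD_k}{E}.
\end{equation}
The best force proportional to $z$ extracts the power fraction $\av{zw}^2/\av{z^2}$, with efficiency
\begin{equation}\label{eq:etalin}
\eta_{\rm lin}=\frac{\Pe}{8}\,\frac{E}{(1+k)^2D_k(E+D_k)}.
\end{equation}
Letting $k\to0$ and $E\to\infty$, and comparing with Eq.~\eqref{eq:etabound}, we conclude that
\begin{equation}\label{eq:etamax}
\sup\eta=\frac{\Pe^2}{8(\Pe+2)}
\end{equation}
over all devices and protocols. Thus the equilibrium limit $\eta=1$ can be exceeded if and only if $\Pe>4+4\sqrt2$. Equation~\eqref{eq:etamax} also establishes the unbounded efficiency anticipated in Ref.~\cite{cc} and gives its exact growth with $\Pe$.

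The device of Ref.~\cite{cc} is Eq.~\eqref{eq:linear} with $k=1$, $Q=z/D$ and $E=D^2D_Q/(2\alpha)$. For it, Eq.~\eqref{eq:lincost} gives $\dot S_{\rm exc}=\alpha^2\Pe\,(2+\Pe/2)/D_Q$. The preprint of Ref.~\cite{cc} has an additional constant $2\alpha$, which is absent when the products in its path-integral expression are read in the Stratonovich sense. Even with our smaller cost, linear protocols on that device reach at most $\Pe^2/[16(\Pe+4)]$. This is below Eq.~\eqref{eq:etamax} by a factor between two and four.

One may prefer to evaluate the work in the Stratonovich sense too, which lets an instantaneous controller rectify thermal noise. The power is then $-\av{F(v+F)}$, and the available fraction of $\dot W_{\max}$ is $\av{v^2}$. Equations~\eqref{eq:ep} and \eqref{eq:jcost} give $\Sigma\ge\av{m^2+D\phi^2}$, and the Cauchy--Schwarz inequality gives $\av{v^2}\le(1+D)\Sigma$. The filter \eqref{eq:linear} extracts $D_k^2/\av{z^2}$ and saturates this inequality in the same limit as before. In that convention, therefore, $\sup\eta=(\Pe+2)/8$. We now return to Eq.~\eqref{eq:power}.

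\subsection{Large P\'eclet number}

The bound \eqref{eq:bound} is also exact at every power when thermal noise is weak:
\begin{equation}\label{eq:largePe}
\lim_{\Pe\to\infty}\Sigma_{\min}(p)=\frac{p}{1-\sqrt p},\qquad 0\le p<1 .
\end{equation}
To see this, fix $\ell<1$ and a smooth even density $\rho$ that is positive on $(-\ell,\ell)$ and proportional to $(\ell^2-m^2)^2$ near the endpoints. Set $B=\kappa H/(1-|m|)$ with $\kappa>1$. Then
\begin{equation}
A=[\kappa(1+|m|)-1]H\ge(\kappa-1)H,
\end{equation}
and $H/\rho$, $B/\rho$ and $B'/\rho$ are bounded. For small $D$ we thus have $c\ge A/2$, so $\rho$ and $B$ define a profile. By dominated convergence, its cost \eqref{eq:smooth} tends to $\int(B+m^2B^2/A)$ as $D\to0$. As $\kappa\to1$, this tends to the left-hand side of Eq.~\eqref{eq:jensen}. Concentrating $\rho$ near $\pm\sqrt p$, with second moment at least $p$, and using Eq.~\eqref{eq:main} gives Eq.~\eqref{eq:largePe}.

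As $\Pe\to\infty$ the trajectory reveals $w$ with vanishing error, so one might expect to recover the direct cost \eqref{eq:direct}. This does not happen. The limit \eqref{eq:largePe} is strictly larger for all $0<p<1$, and it has a pole at $p=1$ where the direct cost has only a logarithm. Reading the propulsion state from the motion carries a cost that survives the removal of thermal noise.

\subsection{Approach to maximum power}\label{ss:maxpower}

At finite $\Pe$ the power is limited by the optimal filter \cite{wonham,ckr}. That filter has $E=0$ and $b=b_*\equiv(1-m^2)/(2D)$. With $\sigma=Db_*^2$, its stationary profile is
\begin{equation}
\rho_*\propto\frac{e^{-2D/(1-m^2)}}{(1-m^2)^2},\quad H_*=\sigma\rho_*,\quad B_*=b_*\rho_* .
\end{equation}
Differentiation confirms that $H_*'=-m\rho_*$ and $b_*Y_*=m\rho_*$. The substitution $m=\tanh(Q/2)$ expresses its power through modified Bessel functions,
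\begin{equation}\label{eq:pstar}
p_*=\int m^2\rho_*=\frac{K_1(D)-K_0(D)}{K_1(D)+K_0(D)}.
\end{equation}
Define
\begin{equation}\label{eq:psi}
\psi(m)=\frac1{H_*(m)}\int_m^1(m'^2-p_*)\rho_*\,{\rm d}m',\qquad G=\psi'.
\end{equation}
Appendix~\ref{a:wonham} shows that $\psi$ and $\sigma G$ are bounded and that $G>0$. We claim that, as $p\uparrow p_*$,
\begin{equation}\label{eq:diverge}
\Sigma_{\min}(p)\sim\frac{C}{p_*-p},\qquad
C=\left(\int_{-1}^1|m|\sqrt G\,\rho_*\,{\rm d}m\right)^{2}.
\end{equation}
The divergence found in Ref.~\cite{cc} when the noise of one filter is removed is therefore unavoidable, and no memory in our class can reduce its order or its prefactor.

For any profile, introduce
\begin{equation}
\Lambda=\sigma\rho-H=Db_*^2\rho-2Db_*B+A .
\end{equation}
This measure is non-negative by Eq.~\eqref{eq:psd} with $t=0$, $\chi=1$ and $\theta=Db_*$. The function $\psi$ solves $\sigma\psi'-m\psi=p_*-m^2$. Integrating this equation against $\rho$ gives the exact power deficit
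\begin{equation}\label{eq:deficit}
p_*-p=\int G\Lambda\ge0 .
\end{equation}

Consider a sequence of profiles with $p\to p_*$. By Eq.~\eqref{eq:deficit}, $\Lambda\to0$ on compact subsets of $(-1,1)$. Any weak limit of $\rho$ on $[-1,1]$ then satisfies $H=\sigma\rho$ and $H'=-m\rho$ in the interior, so $H\propto H_*$. It has no atoms at $\pm1$, because $H_*$ vanishes there. Hence $\rho\to\rho_*$ weakly. Positivity of $\mathsf M$ also implies
\begin{equation}
\Big(\int f\,(B-b_*\rho)\Big)^2\le\frac1D\int f^2\Lambda
\end{equation}
for smooth compactly supported $f$. Therefore $B\to B_*$ and $Y\to Y_*$ as distributions on $(-1,1)$.

Now use Eq.~\eqref{eq:psd} with $t=1$, $\chi=\lambda f\sqrt G$ and $\theta=Db_*\chi$, where $|f|\le1$ and $\lambda$ is real. Together with Eq.~\eqref{eq:deficit}, it gives
\begin{equation}
\int\Theta\ge2\lambda\int f\sqrt G\,b_*Y-\lambda^2(p_*-p).
\end{equation}
Equation~\eqref{eq:cost} and $\int B\le1/D$ give $\Sigma\ge\int\Theta-2/D$. Optimising over $\lambda$ and passing to the limit, we find
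\begin{equation}
\liminf\,(p_*-p)\Sigma\ge\Big(\int f\sqrt G\,m\rho_*\Big)^2 .
\end{equation}
Letting $f\to\sgn m$ yields the lower bound in Eq.~\eqref{eq:diverge}. The same inequality excludes $p=p_*$ at finite cost.

Appendix~\ref{a:wonham} constructs profiles that approach this bound. They keep the gain $b_*$ of the optimal filter and add a weak intrinsic noise whose shape approaches $E\propto|m|/\sqrt G$. The noise is thus largest where the filter forgets quickly and where errors cost little power.

\section{Conclusion}

We have optimised the engine of Ref.~\cite{cc} over its measurement device. When only the trajectory is accessible, neither discrete states nor additional coordinates improve on a single diffusing variable equal to the posterior mean. The least dissipation at any power and P\'eclet number is the value of the convex programme \eqref{eq:main}. We evaluated it exactly at small power, near maximum power and at large P\'eclet number. At intermediate power and finite $\Pe$ we have the programme and the explicit bound \eqref{eq:bound}, but no closed form. Since $1-p$ is a mean square error, these results also give the least dissipation with which such a device can filter a telegraph signal in white noise to a prescribed accuracy.

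Like Ref.~\cite{cc}, we have let the device respond to the co-transported position and have not charged for the actuator. Externally clocked devices and variables that are odd under time reversal lie outside our class. It would be useful to know whether they can lower the cost, and whether the posterior remains an optimal memory when the propulsion has more than two states.

\appendix

\section{Jumps as diffusion in the posterior mean}\label{a:jumps}

Fix $z$ and a pair of labels $s,s'$ with posterior means $m_0\le m_1$. Let $F_0=k_{ss'}P(z,s)$ and $F_1=k_{s's}P(z,s')$. At finite cost these fluxes are, for almost every $z$, both zero or both positive. Put $J=F_0-F_1$ and $I=F_0m_0-F_1m_1$. The net flux at given $w$ is $J_w=(J+wI)/2$, and the pair produces entropy at the rate
\begin{equation}\label{eq:pair}
\sum_wJ_w\ln\frac{F_0(1+wm_0)}{F_1(1+wm_1)} .
\end{equation}

For $m_0<m_1$, define on $[m_0,m_1]$ the positive function
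\begin{equation}
c(m)=Jm-I=F_0(m-m_0)+F_1(m_1-m).
\end{equation}
We add $J\,{\rm d}m$, $c\,{\rm d}m$ and $(J^2/c)\,{\rm d}m$ on this interval to $\mathcal J$, $\mathcal C$ and $\mathcal T$, respectively. Property (i) holds because $(tJ+\chi c)^2/c\ge0$. Property (iii) follows on writing $f(m_1)-f(m_0)=\int\partial_mf\,{\rm d}m$ and using $\sum_wJ_w=J$ and $\sum_w(w-m)J_w=-c$. For (ii), note that
\begin{align*}
\int_{m_0}^{m_1}\frac{J^2}{c}\,{\rm d}m&=J\ln\frac{F_0}{F_1},\\
\int_{m_0}^{m_1}\frac{c\,{\rm d}m}{1-m^2}&=\sum_wJ_w\ln\frac{1+wm_0}{1+wm_1},
\end{align*}
whose sum is Eq.~\eqref{eq:pair}. The first integral is the logarithmic mean familiar from gradient-flow formulations of Markov chains \cite{maas}.

For $m_0=m_1$, we add only an atom of mass $J\ln(F_0/F_1)$ to $\mathcal T$ at $m_0$. Summing over pairs and integrating over $z$ completes the definition of the three measures.

\section{Approximation of profiles by devices}\label{a:approx}

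Take a profile with second moment at least $p$, where $p<p_*$. Profiles form a convex set on which power and cost are affine. By mixing in a small amount of a profile from Appendix~\ref{a:wonham}, we may assume that the second moment exceeds $p$. It then suffices to make three modifications that change power and cost by arbitrarily little.

\emph{Contraction.} For $0<\lambda<1$, let $\sharp$ denote the image of a measure under $m\mapsto\lambda m$. Replace $(\rho,B,\Theta)$ by $(\sharp\rho,\lambda^2\sharp B,\lambda^2\sharp\Theta)$. Then $Y$ becomes $\lambda\sharp Y$ and $H$ becomes $\lambda^2\sharp H$. Since $B\ge0$, the new $A$ is at least $\lambda^2\sharp A\ge\lambda^4\sharp A$. The new matrix therefore dominates $\mathsf L(\sharp\mathsf M)\mathsf L\succeq0$, with $\mathsf L={\rm diag}(\lambda,1,\lambda^2)$. Power and cost are multiplied by $\lambda^2$, and the support now lies in $[-\lambda,\lambda]$.

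\emph{Smoothing.} Convolve $\rho,B,\Theta$ with a smooth even probability kernel $\varphi_\varepsilon(m)=\varphi(m/\varepsilon)/\varepsilon$ supported in $[-\varepsilon,\varepsilon]$. This keeps the mean at zero and changes power and cost by $O(\varepsilon^2)$. The new $Y$ differs from $Y*\varphi_\varepsilon$ by $r=\rho*(m\varphi_\varepsilon)$. The function $r$ is bounded uniformly in $\varepsilon$, with $\int r=0$ and $\int|r|\le\varepsilon$, so $\int r^2=O(\varepsilon)$. The new $H$ differs from $H*\varphi_\varepsilon$ by $\int_m^1r$. Since $B$ is bounded, the new $A$ differs from $A*\varphi_\varepsilon$ by $O(\varepsilon)$ uniformly. All these errors are supported in $|m|\le\lambda+\varepsilon$.

\emph{Restoring positivity.} Fix $\ell\in(\lambda,1)$, set $\kappa=2/(1-\ell^2)$, and choose an integer $n\ge\max(2,D\kappa^2)$. On $(-\ell,\ell)$ define a reference profile by
\begin{equation}
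\rho_0\propto(\ell^2-m^2)^n,\quad H_0=\frac{\ell^2-m^2}{2n+2}\rho_0,\quad B_0=\kappa H_0 .
\end{equation}
It has $A_0\ge H_0$, $DB_0^2/A_0\le\rho_0/2$ and $Y_0=(1+D\kappa)m\rho_0$. Taking $\Theta_0$ to be a large multiple of $\rho_0$ makes $\mathsf M_0$ positive definite on $(-\ell,\ell)$. On $|m|\le(\lambda+\ell)/2$, its eigenvalues exceed some $\gamma>0$.

Mix the smoothed triple with this reference, giving the latter weight $\tau$, and add $2r^2/(D^2\tau\gamma)$ to $\Theta$. The added term, together with half of the margin $\tau\gamma$, compensates the error in $Y$. For small $\varepsilon$, the remaining margin compensates the error in $A$. The resulting matrix is positive definite on $(-\ell,\ell)$, so $c>0$ there. We choose $\lambda$ close to $1$, then $\tau$ small, then $\varepsilon$ small, so that power and cost change as little as desired.

The final profile is smooth, and Eq.~\eqref{eq:device} realises it at no greater cost. Near $\pm\ell$ it is a multiple of the reference. There $b$ and $E$ vanish linearly and the density vanishes with exponent $n$. The endpoints are of squared-Bessel type with dimension $2n+2$ and are never reached. All currents vanish there, so the device belongs to the class of Sec.~\ref{s:indirect}.

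\section{Profiles close to the optimal filter}\label{a:wonham}

The function $\psi$ of Eq.~\eqref{eq:psi} is odd. Since $H_*=\int_m^1m'\rho_*$, it tends to $\pm(1-p_*)$ as $m\to\pm1$. Hence
\begin{equation}
U\equiv\sigma G=m\psi+p_*-m^2
\end{equation}
is continuous on $[-1,1]$ and vanishes at both ends. Differentiating twice gives
\begin{equation}
U''=\frac m\sigma U'+\left[\Big(\frac m\sigma\Big)'+\frac1\sigma\right]U-2,
\end{equation}
where the square bracket is positive. At an interior minimum with $U\le0$ we would have $U''<0$, which is impossible. Thus $G>0$ on $(-1,1)$. Because $\rho_*$ vanishes faster than any power of $\sigma$ at the endpoints, $C$ and all the integrals below are finite.

Let $g$ be smooth, even and positive on $[-1,1]$. For small $\varepsilon>0$, set
\begin{gather}
\omega(m)=\omega_0-\varepsilon\int_0^mm'g\,{\rm d}m',\nonumber\\
\rho=(\omega+\varepsilon\sigma g)\rho_*,\qquad B=b_*\rho,
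\end{gather}
where $\omega_0=1+O(\varepsilon)$ normalises $\rho$. Differentiation shows that $H=\omega H_*$, whence
\begin{equation}
c=\Lambda=\varepsilon\sigma^2g\rho_*>0 .
\end{equation}
Moreover, $b_*Y=[m+O(\varepsilon)]\rho_*$ uniformly in $m$. Equations~\eqref{eq:deficit} and \eqref{eq:smooth} now give
\begin{equation}
p_*-p=\varepsilon\int\sigma^2gG\rho_*,\qquad
\Sigma=\frac1\varepsilon\int\frac{m^2\rho_*}{\sigma^2g}+O(1).
\end{equation}
These profiles have finite cost and realise every sufficiently small power deficit.

For $g=|m|/(\sigma^2\sqrt G)$, both integrals equal $\sqrt C$. Clipping this function to $[1/n,n]$ makes it continuous and positive on $[-1,1]$, and both integrals tend to $\sqrt C$ as $n\to\infty$ by dominated convergence. The clipped function can be approximated uniformly by smooth even ones. With Eq.~\eqref{eq:main}, this gives $\limsup\,(p_*-p)\Sigma_{\min}(p)\le C$ and completes the derivation of Eq.~\eqref{eq:diverge}.

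\begin{thebibliography}{99}
\bibitem{szilard} L. Szilard, Z. Phys. \textbf{53}, 840 (1929).
\bibitem{landauer} R. Landauer, IBM J. Res. Dev. \textbf{5}, 183 (1961).
\bibitem{parrondo} J. M. R. Parrondo, J. M. Horowitz, and T. Sagawa, Nat. Phys. \textbf{11}, 131 (2015).
\bibitem{horowitz} J. M. Horowitz and M. Esposito, Phys. Rev. X \textbf{4}, 031015 (2014).
\bibitem{barato} A. C. Barato, D. Hartich, and U. Seifert, New J. Phys. \textbf{16}, 103024 (2014).
\bibitem{malgaretti} P. Malgaretti and H. Stark, Phys. Rev. Lett. \textbf{129}, 228005 (2022).
\bibitem{saha} T. K. Saha, J. Ehrich, M. Gavrilov, S. Still, D. A. Sivak, and J. Bechhoefer, Phys. Rev. Lett. \textbf{131}, 057101 (2023).
\bibitem{ckr} L. Cocconi, J. Knight, and C. Roberts, Phys. Rev. Lett. \textbf{131}, 188301 (2023).
\bibitem{cc} L. Cocconi and L. Chen, \emph{On the efficiency of an autonomous dynamic Szilard engine operating on a single active particle}, arXiv:2401.08496 (2024).
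\bibitem{garcia} R. Garcia-Millan, J. Sch\"uttler, M. E. Cates, and S. A. M. Loos, arXiv:2407.18542 (2024).
\bibitem{schuettler} J. Sch\"uttler, R. Garcia-Millan, M. E. Cates, and S. A. M. Loos, arXiv:2501.18613 (2025).
\bibitem{cms} L. Cocconi, P. Malgaretti, and H. Stark, SciPost Phys. \textbf{19}, 138 (2025).
\bibitem{sandberg} H. Sandberg, J.-C. Delvenne, N. J. Newton, and S. K. Mitter, Phys. Rev. E \textbf{90}, 042119 (2014).
\bibitem{hartich} D. Hartich, A. C. Barato, and U. Seifert, Phys. Rev. E \textbf{93}, 022116 (2016).
\bibitem{matsumoto} T. Matsumoto and T. Sagawa, Phys. Rev. E \textbf{97}, 042103 (2018).
\bibitem{nicoletti} G. Nicoletti and D. M. Busiello, arXiv:2403.04709 (2024).
\bibitem{leighton} M. P. Leighton, J. M. Betancourt, T. Emonet, B. B. Machta, and M. C. Abbott, arXiv:2607.16639 (2026).
\bibitem{schnakenberg} J. Schnakenberg, Rev. Mod. Phys. \textbf{48}, 571 (1976).
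\bibitem{seifert} U. Seifert, Rep. Prog. Phys. \textbf{75}, 126001 (2012).
\bibitem{gyongy} I. Gy\"ongy, Probab. Theory Relat. Fields \textbf{71}, 501 (1986).
\bibitem{wonham} W. M. Wonham, J. SIAM Control Ser. A \textbf{2}, 347 (1965).
\bibitem{maas} J. Maas, J. Funct. Anal. \textbf{261}, 2250 (2011).
\end{thebibliography}

\end{document}
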